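\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}

\title{Density Matrix Renormalization for the Dynamics of the Heisenberg Chain: A Quasi-Polynomial Bound on the Number of States}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The spin-1/2 Heisenberg ring is the standard test case for dynamical calculations with the Density Matrix Renormalization Group (DMRG). The available rigorous bounds on their cost are exponential in the number of sites $N$ once individual levels are to be resolved. In this article we give a choice of density matrix, built from commuting transfer matrices, for which a single sweep yields the dynamical structure factor at all momenta and frequencies. We prove that error and resolution $\epsilon$ at temperature $T$ are reached with $\exp O[\ln^2N(\ln(N/\epsilon)+NT)]$ states and operations. At $T=0$ this is quasi-polynomial. The same number of eigenstates saturates the sum rule, and the same bond dimension describes the state after a local perturbation at all times, and the correction vector at every broadening. The string hypothesis is not used.
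\end{abstract}

\section{Introduction}

DMRG was introduced by White in 1992 \cite{white} as a ground state method. Hallberg extended it to spectral functions by targeting the first Lanczos vectors of a continued fraction \cite{hallberg}. Her review \cite{review} illustrates this on the antiferromagnetic Heisenberg ring, where $m=200$ states reproduce the sum rule to $0.86\%$ for $N=28$. It also warns that accuracy is lost on longer rings, and that $m$ must be adjusted case by case. Correction vectors \cite{kuhner,jeckelmann}, time evolution \cite{feiguin} and Chebyshev expansions \cite{holzner} have since improved the practical results, but without a bound on how $m$ grows with size and resolution.

The rigorous bounds for general chains are exponential in the evolution time $t$ \cite{osborne,kaa}. Resolving the lowest levels of a critical ring takes $t\sim N$, so these bounds do not improve on exact diagonalization there. Low-energy subspaces can be found in quasi-polynomial time if an energy window of order one contains polynomially many levels \cite{alvv}, but for the Heisenberg ring one expects $e^{c\sqrt N}$ levels. A logarithmic growth of operator entanglement has been conjectured for integrable models \cite{prosen,alba}. It fails in at least one integrable circuit \cite{pozsgay}.

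The Bethe Ansatz offers another route. Two spinons carry $72.89\%$ of the intensity of the infinite chain \cite{karbach}, and the four- and six-spinon parts have been evaluated \cite{hagemans,mcculloch}. On finite rings the ABACUS algorithm sums form factors until the sum rule is nearly saturated \cite{caux}. No bound is given on the number of terms this requires, and the weights of the spinon sectors still drift with $\ln N$ at $N=1024$ \cite{mcculloch}.

Here we prove that $\exp O(\ln^3N)$ states are enough at $T=0$, for any inverse polynomial error and resolution. We also show how to find them at a comparable cost. To our knowledge, no subexponential bound has been published for this problem.

The idea is to select states by the eigenvalues of the transfer matrix and not by their energy. These eigenvalues have a zero at the rapidity of each spinon, so they are small on states with many spinons. The main step, Lemma~\ref{lem:local}, shows that a local operator can reduce them only by a polynomial factor.

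Several ingredients come from earlier work: fusion and inversion relations \cite{krs,stroganov}, the analysis of eigenvalues through their zeros \cite{pearce}, and the quantum transfer matrix \cite{suzuki}, also with extra rows generating conserved quantities \cite{sakai}. Inversion relations were used to prove quasi-locality of charges in Ref.~\cite{imp}. Filters of low Schmidt rank are the basis of Refs.~\cite{aklv,alvv}, and Boltzmann-weighted target states appear in Ref.~\cite{moukouri}.

Sect.~2 describes the method and states the result. In Sect.~3 we derive the estimates on the transfer matrix, and in Sect.~4 we bound the truncation error. In Sect.~5 we apply these bounds to the dynamical correlation functions.

\section{The Method}

Consider the ring
\[
H=\sum_{j=1}^N {\bf S}_j\cdot{\bf S}_{j+1},\qquad {\bf S}_j=\boldsymbol\sigma_j/2,\qquad N\ge16\ \text{even}.
\]
Its eigenstates $\psi_n$ have energies $E_n=E_0+\Delta_n$ and weights $p_n$ in the Gibbs state $\rho$. Both $\|H\|$ and the width of the spectrum are at most $N$. Throughout,
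\[
A=\sum_jA_j,\qquad A_j\ \text{acting on sites } j,j+1,\qquad \|A_j\|\le1 .
\]
This includes $S^z_q$, single spins and bond operators. The quantity to be calculated is
\begin{equation}\label{eq:lehmann}
C_A(t)=\tr\big(\rho\,e^{iHt}A^\dagger e^{-iHt}A\big)=\sum_{n,n'}p_n|\langle\psi_{n'}|A|\psi_n\rangle|^2e^{-i(E_{n'}-E_n)t}.
\end{equation}
Its spectrum, with Lorentzian broadening $\eta$, is
\[
C_A(\omega;\eta)=\frac1\pi\operatorname{Re}\int_0^\infty e^{(i\omega-\eta)t}C_A(t)\,dt .
\]
The letter $c$ denotes absolute constants that may change from line to line.

Let $a$ be an auxiliary spin $1/2$ and $P_{aj}$ its exchange with site $j$. Define
\[
L_{aj}(\lambda)=\lambda-\tfrac i2+iP_{aj}=\lambda+\tfrac i2\boldsymbol\sigma_a\cdot\boldsymbol\sigma_j,\qquad
\mathcal T(\lambda)=\tr_aL_{a1}(\lambda)\cdots L_{aN}(\lambda).
\]
We use the following standard facts \cite{faddeev}. Transfer matrices at different $\lambda$ commute, also when the argument on each site is shifted by a fixed complex number. The operator $\mathcal T(\lambda)$ commutes with the total spin, $\mathcal T(i/2)$ is $i^N$ times a translation, and
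\begin{equation}\label{eq:ham}
\mathcal T(i/2)^{-1}\mathcal T'(i/2)=-i(2H+N/2).
\end{equation}
Conjugating the auxiliary spin with $\sigma^y$ gives $\mathcal T(\lambda)^\dagger=\mathcal T(\bar\lambda)$. The $\psi_n$ can therefore be chosen as common orthonormal eigenvectors of all $\mathcal T(\lambda)$.

It is convenient to normalize with
\[
g(\lambda)=2\,\frac{\Gamma(\frac54+\frac{i\lambda}2)\,\Gamma(\frac54-\frac{i\lambda}2)}{\Gamma(\frac34+\frac{i\lambda}2)\,\Gamma(\frac34-\frac{i\lambda}2)},\qquad g(\lambda+\tfrac i2)\,g(\lambda-\tfrac i2)=\lambda^2+1 .
\]
For $|\im\lambda|\le1$ this function is analytic, has no zeros, and satisfies $|g(\lambda)|\sim|\lambda|$ at infinity. We write $F(\lambda)=\mathcal T(\lambda)/g(\lambda)^N$ and denote its eigenvalues by $F_n(\lambda)$.

The method has two parameters: a number $1\le B\le N/15$ and the number $m$ of states kept. Both are fixed in Sect.~5.1. The steps are as follows.

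i) Put $d=\lceil2\ln N\rceil$, $X=\lfloor\pi^{-1}\ln B\rfloor$, and $\lambda_k=k-i/4$ for integers $|k|\le X$. Form
\begin{equation}\label{eq:W}
W=\prod_{|k|\le X}\big[F(\lambda_k)F(\bar\lambda_k)\big]^d,\qquad W_n=\prod_{|k|\le X}|F_n(\lambda_k)|^{2d}.
\end{equation}
This is a product of $K=2d(2X+1)\le c\ln^2N$ transfer matrices.

ii) Take $W^2$ as the unnormalized density matrix of the whole ring. In DMRG language, every eigenstate is a target state, with weight $W_n^2$.

iii) Start from an empty block. Given the space $\mathcal V_{j-1}$ kept for sites $1,\dots,j-1$, add site $j$. Project $\tr_{j+1,\dots,N}W^2$ onto $\mathcal V_{j-1}\otimes\mathbb C^2$, and let $\mathcal V_j$ be spanned by its $m$ leading eigenvectors. If there are no more than $m$, keep them all.

iv) Continue up to $j=N$, renormalizing $H$ and $A$ along the way. With $\Pi$ the projector onto $\mathcal V=\mathcal V_N$, this gives $\tilde H=\Pi H\Pi$ and $\tilde A=\Pi A\Pi$.

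v) Diagonalize $\tilde H$ on $\mathcal V$. Evaluate Eq.~(\ref{eq:lehmann}) with $\tilde H$ and $\tilde A$ at the temperature $\max(T,T_0)$, where $T_0=\epsilon/N^4$. Call the result $\tilde C_A$.

Every vector of $\mathcal V$ is a matrix product state of bond dimension at most $m$. The operator $W^2$ is a matrix product operator of bond dimension at most $4^{2K}$, so the cost is polynomial in $N$, $m$ and $2^K$. We count arithmetic operations, and assign the usual cubic cost to diagonalizing a Hermitian matrix.

\begin{theorem}
Let $T\ge0$, $0<\epsilon\le1/2$ and
\[
m_*=\exp\big[c\ln^2N\,\big(\ln(N/\epsilon)+NT\big)\big].
\]
The parameters can be chosen so that $m\le m_*$, the method takes at most $m_*$ operations, and the following holds for every $A$.

(a) There is a set of at most $m_*$ eigenstates, independent of $A$, such that the terms of Eq.~(\ref{eq:lehmann}) involving any other eigenstate have total weight at most $\epsilon$.

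(b) There is a set of eigenstates $\psi_n$, containing the ground state and having Gibbs weight at least $1-\epsilon$, such that $\|(1-\Pi)f(H)A\psi_n\|\le\epsilon$ for every function $f$ with $|f|\le1$.

(c) For all $t$, $|\tilde C_A(t)-C_A(t)|\le\epsilon^2(1+\epsilon|t|)$. Consequently
\[
|\tilde C_A(\omega;\eta)-C_A(\omega;\eta)|\le\epsilon\qquad\text{for all }\omega\text{ and all }\eta\ge\epsilon .
\]
\end{theorem}

Part (b) covers $e^{-iHt}A\psi_0$ at all times. It also covers the scaled correction vector $\eta\,(E_0+\omega+i\eta-H)^{-1}A\psi_0$ for all $\omega$ and all $\eta>0$. One space $\mathcal V$ serves for all of them.

\section{Estimates on the transfer matrix}

\subsection{The inversion relation}

The function $\theta(\lambda)=\tanh(\pi\lambda/2)$ maps the strip $|\im\lambda|<1/2$ conformally onto the unit disk, and
\begin{equation}\label{eq:theta}
|\theta(x+iy)|^2=\frac{\cosh\pi x-\cos\pi y}{\cosh\pi x+\cos\pi y}.
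\end{equation}

Take two auxiliary spins $a,b$. Let $Q_s$ and $Q_t$ be their singlet and triplet projectors, and ${\bf S}$ their total spin. Using $P_{aj}P_{bj}=P_{ab}P_{aj}$ we find
\[
L_{aj}(\lambda+\tfrac i2)L_{bj}(\lambda-\tfrac i2)=\lambda^2+i\lambda\,{\bf S}\cdot\boldsymbol\sigma_j+2Q_sP_{aj}.
\]
Since $2Q_sP_{aj}Q_s=Q_s$, division by $\lambda^2+1$ gives the block triangular matrix
\begin{equation}\label{eq:fusion}
M_j=Q_s+\ell_j+D_j,\qquad
\ell_j(\lambda)=\frac{\lambda(\lambda+i\,{\bf S}\cdot\boldsymbol\sigma_j)}{\lambda^2+1}\,Q_t,\qquad
D_j=\frac{2Q_sP_{aj}Q_t}{\lambda^2+1}.
\end{equation}
We regard $\ell_j$ as a $3\times3$ matrix of operators on site $j$. We use the Cartesian basis of the triplet, in which the matrices $iS^\alpha$ are real.

\begin{lemma}\label{lem:spin1}
For real $x_1,\dots,x_r$ and $|\im\lambda|\le1/2$, each entry of the product $\ell_1(\lambda+x_1)\cdots\ell_r(\lambda+x_r)$ has norm at most $\prod_j|\theta(\lambda+x_j)|$.
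\end{lemma}

\begin{proof}
The matrix $\ell_j/\theta$ is analytic and bounded in the closed strip. The eigenvalues of ${\bf S}\cdot\boldsymbol\sigma_j$ on the triplet are $1$ and $-2$. At $\lambda=x+i/2$ the matrix $\lambda+i\,{\bf S}\cdot\boldsymbol\sigma_j$ is therefore normal, with eigenvalues $x\pm3i/2$. On this line $|\theta|=1$ and $|\lambda^2+1|=|\lambda|\,|x+3i/2|$, so $\ell_j/\theta$ is unitary.

Hence the entries of the product of the $\ell_j/\theta$ have norm at most one on the upper edge of the strip. The adjoint of an entry at $\lambda$ is the same entry at $\bar\lambda$, because the $iS^\alpha$ are real and different sites commute. The bound thus holds on the lower edge too. The Phragm\'en--Lindel\"of principle extends it to the interior.
\end{proof}

Taking the auxiliary trace of $M_1\cdots M_N$ gives, for $|\im\lambda|\le1/2$,
\begin{equation}\label{eq:inv}
F(\lambda+\tfrac i2)F(\lambda-\tfrac i2)=1+Y(\lambda),\qquad Y=\tr\ell_1\cdots\ell_N,\qquad\|Y(\lambda)\|\le3|\theta(\lambda)|^N .
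\end{equation}

In the rest of this Section $|k|\le X$, so that $e^{\pi|k|}\le N/15$. By Eq.~(\ref{eq:theta}), $1-|\theta|\ge\cos\pi y/(\cosh\pi x+\cos\pi y)$ in the strip. Therefore
\begin{equation}\label{eq:dist}
1-|\theta(\lambda)|\ge\tfrac15e^{-\pi|k|}\ge3/N\qquad\text{if }|\lambda-(k\pm i/4)|\le1/8,
\end{equation}
and at these points $\|Y\|\le3e^{-3}<1/2$. It follows that $F(\lambda)$ is invertible for $|\lambda-\lambda_k|\le1/8$, with
\begin{equation}\label{eq:inverse}
F(\lambda)^{-1}=\big[1+Y(\lambda+i/2)\big]^{-1}F(\lambda+i).
\end{equation}

\subsection{Effect of a local operator}

The operator $F(\lambda_k)$ has exponentially small eigenvalues. Conjugation by it nevertheless changes the norm of a local operator only polynomially.

\begin{lemma}\label{lem:local}
$\|F(\lambda_k)^{-1}AF(\lambda_k)\|\le305N^2$.
\end{lemma}

\begin{proof}
By translation invariance it is enough to consider $A_1$, which acts on sites $1$ and $2$. Put $\lambda=\lambda_k+i/2=k+i/4$. The factors on sites $3,\dots,N$ commute with $A_1$, so
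\[
F(\lambda+\tfrac i2)\,A_1\,F(\lambda-\tfrac i2)=\tr_{ab}\big(\hat A\,M_3\cdots M_N\big),
\]
where
\[
\hat A=(\lambda^2+1)^{-2}L_{a1}(\lambda+\tfrac i2)L_{a2}(\lambda+\tfrac i2)\,A_1\,L_{b1}(\lambda-\tfrac i2)L_{b2}(\lambda-\tfrac i2).
\]
Here $\|L(\lambda+\frac i2)\|=|k+\frac{5i}4|$, $\|L(\lambda-\frac i2)\|=|k-\frac{7i}4|$ and $|\lambda^2+1|=|k+\frac{5i}4|\,|k-\frac{3i}4|$. This gives $\|\hat A\|\le(7/3)^2$ and $\|D_j\|\le32/15$.

By triangularity,
\[
M_3\cdots M_N=Q_s+\ell_3\cdots\ell_N+\sum_{j=3}^ND_j\,\ell_{j+1}\cdots\ell_N .
\]
Lemma~\ref{lem:spin1} bounds the norm of each product of $\ell$'s by $3$. The whole expression thus has norm at most $4+\frac{32}5(N-2)\le7N$.

The auxiliary trace costs a factor $4$, and Eq.~(\ref{eq:inverse}) a factor $2$. Each $A_j$ therefore contributes at most $56(7/3)^2N<305N$.
\end{proof}

\subsection{The ground state}

Let $V_N$ be the transfer matrix of the six-vertex model with weights $(1,1,2)$ on a row of $N$ sites, and let $v_N$ be its spectral radius. Its free energy is known \cite{lieb}. Theorem~1 of Ref.~\cite{dkkmt} proves that, along even $N$,
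\begin{equation}\label{eq:lieb}
\lim_{N\to\infty}v_N^{1/N}=\big[2\Gamma(\tfrac54)/\Gamma(\tfrac34)\big]^2=2g(0).
\end{equation}
We also use the Marshall--Lieb--Mattis theorem \cite{mattis}. The ground state is a unique singlet, and $\Sigma_o\psi_0$ has strictly positive components in the sector $S^z=0$, where $\Sigma_o=\prod_{j\ \rm odd}\sigma_j^z$.

\begin{lemma}\label{lem:ground}
$|F_0(0)|\ge1$.
\end{lemma}

\begin{proof}
The local matrix of $V_N$ is $\sigma_a^z(\boldsymbol\sigma_a\cdot\boldsymbol\sigma_j)\sigma_j^z=1+\sigma_a^x\sigma_j^x+\sigma_a^y\sigma_j^y$. Since $\boldsymbol\sigma_a\cdot\boldsymbol\sigma_j$ commutes with $\sigma_a^z\sigma_j^z$, for even $N$ we get
\[
V_N=\pm2^N\,\Sigma_o\mathcal T(0)\Sigma_o\prod_j\sigma_j^z .
\]
Thus $V_N$ is Hermitian and has nonnegative entries. In the sector $S^z=0$ it has the positive eigenvector $\Sigma_o\psi_0$, whose eigenvalue must be the spectral radius in that sector. Every spin multiplet meets this sector, so $v_N=[2g(0)]^N|F_0(0)|$.

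The local matrix is symmetric under $a\leftrightarrow j$. For even $N'$ this gives
\[
v_{N'}^N\le\tr V_{N'}^N=\tr V_N^{N'}\le2^Nv_N^{N'} .
\]
Taking the $N'$-th root and letting $N'\to\infty$, Eq.~(\ref{eq:lieb}) yields $v_N\ge[2g(0)]^N$.
\end{proof}

\subsection{Low-lying states}

We now carry this bound from $\lambda=0$ to the points $\lambda_k$, and from the ground state to excited states.

\begin{lemma}\label{lem:low}
There is an absolute constant $c_1\ge1$ such that, for every eigenstate,
\[
-\ln|F_n(\lambda_k)|\le c_1e^{\pi|k|}(\Delta_n+1/N).
\]
\end{lemma}

\begin{proof}
Let $h\ge0$ be the bounded harmonic function on the strip with boundary values $\frac12\ln(1+3|\theta(x)|^N)$ at $x\pm i/2$. Seen from $0$, each edge has harmonic measure $dx/(2\cosh\pi x)$. The substitution $u=\theta(x)$ gives
\[
h(0)\le\frac32\int_{-\infty}^\infty\frac{|\theta(x)|^N\,dx}{\cosh\pi x}=\frac3\pi\int_{-1}^1\frac{|u|^N\,du}{1+u^2}\le\frac2N .
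\]

Consider $\phi_n=h-\ln|F_n|$ as a function of $w=\theta(\lambda)$. By Eq.~(\ref{eq:inv}), $|F_n(x\pm i/2)|^2=1+Y_n(x)$, where $Y_n$ is the eigenvalue of $Y$. The boundary values $\mu_n$ of $\phi_n$ are therefore nonnegative. The function $F_n$ has finitely many zeros, and $|F_n|\to2$ at both ends of the strip. The Poisson--Jensen formula applies and reads
\begin{equation}\label{eq:pj}
\phi_n(w)=\oint\frac{1-|w|^2}{|s-w|^2}\,\mu_n(s)\,ds+\sum_\zeta\ln\left|\frac{1-\bar\zeta w}{w-\zeta}\right| .
\end{equation}
Here $ds$ is the normalized measure on the unit circle, and $\zeta$ runs over the zeros inside the disk. Define
\[
q_n=\oint\mu_n\,ds+\frac12\sum_\zeta(1-|\zeta|^2).
\]
Setting $w=0$ in Eq.~(\ref{eq:pj}) and using Lemma~\ref{lem:ground}, we obtain $q_0\le\phi_0(0)\le2/N$.

The energy enters through the derivative at $w=\theta(i/2)=i$,
\[
\alpha_n=\lim_{r\uparrow1}\frac{\phi_n(ir)}{1-r}=\oint\frac{2\mu_n(s)}{|s-i|^2}\,ds+\sum_\zeta\frac{1-|\zeta|^2}{|\zeta-i|^2}.
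\]
All distances in the disk are at most $2$, so $q_n\le2\alpha_n$.

For a bound in the other direction, note that $|\theta(\lambda-i/2)|\le\tan(\pi/8)<1/2$ when $|\lambda-i/2|\le1/4$. By Eq.~(\ref{eq:inv}), $F_n$ has no zeros in this neighborhood. On the boundary arc $s=\theta(x+i/2)$ with $|x|\le1/4$, the same equation gives
\[
\mu_n(s)\le c\,|\theta(x)|^N\le c\,2^{-N}|s-i|^2 .
\]
This justifies the limit above and shows that $\alpha_n\le c\,(q_n+2^{-N})$. In particular $\alpha_0\le c/N$.

On the imaginary axis $w=ir$ with $r=\tan(\pi y/2)$, so $1-r\simeq\pi(\frac12-y)$ near $y=\frac12$. By Eq.~(\ref{eq:ham}), $\phi_n-\phi_0\simeq2\Delta_n(\frac12-y)$ there. Hence $\alpha_n-\alpha_0=2\Delta_n/\pi$, and
\begin{equation}\label{eq:mass}
q_n\le c\,(\Delta_n+1/N).
\end{equation}

Finally take $w=\theta(\lambda_k)$. By Eq.~(\ref{eq:inverse}) there is no zero within distance $1/8$ of $\lambda_k$. The hyperbolic metric of the strip dominates the Euclidean one, so $\varrho=|w-\zeta|/|1-\bar\zeta w|$ is bounded below by an absolute constant. It follows that
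\[
-\ln\varrho\le c\,(1-\varrho^2)=c\,\frac{(1-|w|^2)(1-|\zeta|^2)}{|1-\bar\zeta w|^2}\le2c\,\frac{1-|\zeta|^2}{1-|w|}.
\]
The Poisson kernel is at most $2/(1-|w|)$. Equation~(\ref{eq:pj}) now gives
\[
-\ln|F_n(\lambda_k)|\le\phi_n(w)\le\frac{c\,q_n}{1-|w|},
\]
and we conclude with Eqs.~(\ref{eq:dist}) and (\ref{eq:mass}).
\end{proof}

\section{The truncation error}

\subsection{Number of relevant states}

The trace of $W$ bounds the number of states on which $W$ is not small. We estimate it by exchanging rows and columns.

\begin{lemma}\label{lem:trace}
$\tr W\le2^Ke^{8N/B}$.
\end{lemma}

\begin{proof}
List the arguments in Eq.~(\ref{eq:W}) as $\xi_1,\dots,\xi_K$, with all the $\lambda_k$ first and all the $\bar\lambda_k$ last. Summing over the physical spins column by column gives
\[
\tr W=\tr F^\perp(0)^N,\qquad F^\perp(u)=\tr_j\prod_{a=1}^K\frac{L_{aj}(u+\xi_a)}{g(u+\xi_a)} .
\]
The operators $F^\perp(u)$ are commuting transfer matrices of a chain of $K$ spins. Equation~(\ref{eq:fusion}) applies to them and gives $F^\perp(u+\frac i2)F^\perp(u-\frac i2)=1+Y^\perp(u)$.

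For real $u$, apply Lemma~\ref{lem:spin1} separately to the two halves of the list. Summing over the two triplet indices that join the halves, we get
\[
\|Y^\perp(u)\|\le9\prod_a|\theta(u+\xi_a)|\le9 .
\]
If $|u|\le X+\frac12$, some $k$ satisfies $|u+k|\le\frac12$. For this $k$, Eq.~(\ref{eq:theta}) gives $|\theta(u+\lambda_k)|^2<0.57<e^{-1/2}$. Hence $\|Y^\perp(u)\|\le9e^{-d/2}\le9/N$ on that interval.

Every eigenvalue of $F^\perp(0)$ is the value $\Phi(0)$ of the eigenvalue function $\Phi(u)$ of some common eigenvector. This function is analytic and bounded for $|\im u|\le\frac12$. Since $\ln|\Phi|$ is subharmonic,
\begin{align*}
\ln|\Phi(0)|&\le\int_{-\infty}^\infty\frac{\ln|\Phi(u+\frac i2)\Phi(u-\frac i2)|}{2\cosh\pi u}\,du\\
&\le\frac9{2N}+\frac{2\ln10}\pi\,e^{-\pi(X+1/2)}\le\frac8B .
\end{align*}
The last step uses $e^{-\pi(X+1)}<1/B$ and $B\le N/15$. There are $2^K$ eigenvalues, which proves the claim.
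\end{proof}

\subsection{Discarded weight}

The next lemma combines a sampling argument in the style of Maurey and of Ref.~\cite{fkv} with the usual analysis of successive truncations \cite{verstraete,oseledets}. We write $\|\cdot\|_2$ for the Hilbert--Schmidt norm.

\begin{lemma}\label{lem:sweep}
If $m=2^K\nu$ with $\nu$ a positive integer, then $\|(1-\Pi)W\|_2^2\le N(\tr W)^2/\nu$.
\end{lemma}

\begin{proof}
Write $W=JJ^\dagger$ with $J=\prod_kF(\lambda_k)^d$. Each transfer matrix has operator Schmidt rank at most $4$ between sites $1,\dots,j$ and the rest. For a spin configuration $s$, the vector $J|s\rangle$ therefore has Schmidt rank at most $4^{K/2}=2^K$.

Draw $\nu$ configurations independently, with probabilities $\|J|s\rangle\|^2/\tr W$. Let $u_1,\dots,u_\nu$ be the corresponding normalized vectors $J|s\rangle$, and put
\[
\hat W=\frac{\tr W}\nu\sum_{l=1}^\nu|u_l\rangle\langle u_l| .
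\]
The mean of $\hat W$ is $W$, and the mean of $\|\hat W-W\|_2^2$ is at most $(\tr W)^2/\nu$. Fix a sample for which this bound holds.

The Schmidt vectors of the $u_l$ on sites $1,\dots,j$ span a space of dimension at most $m$. Its projector $\Pi'$ satisfies $(1-\Pi')\hat W=0$, so
\[
\tr(1-\Pi')W^2=\|(1-\Pi')(W-\hat W)\|_2^2\le(\tr W)^2/\nu .
\]
The eigenvalues of $\tr_{j+1,\dots,N}W^2$ beyond the first $m$ thus sum to at most $(\tr W)^2/\nu$. By interlacing, the same is true of the projected matrix in step iii).

The spaces $\mathcal V_j\otimes(\mathbb C^2)^{\otimes(N-j)}$ decrease with $j$. Hence $\tr(1-\Pi)W^2$ is the sum of the $N$ discarded weights.
\end{proof}

The sampling is only a device of the proof. The method itself is deterministic.

\section{Dynamical correlation functions}

We now prove the Theorem. Until Sect.~5.3 we assume $T\ge T_0$.

\subsection{Sum rule and correction vectors}

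Choose
\[
\delta=(\epsilon/N)^{12},\qquad B=\min\Big\{\frac N{15},\ \frac1{12c_1dT}\Big\},\qquad R=2^Ke^{c_1d+8N/B}.
\]
If $B<1$, then $NT\ge N/(12c_1d)$. In that case $m_*$ exceeds the cost of exact diagonalization, and we simply keep all states. From now on $B\ge1$. Note that $\ln R\le c\,d\,(\ln N+NT)$.

Since $\sum_{|k|\le X}e^{\pi|k|}\le3B$, Lemma~\ref{lem:low} gives
\[
-\ln W_n\le6c_1dB(\Delta_n+1/N)\le\Delta_n/2T+c_1d .
\]
Together with Lemma~\ref{lem:trace} this yields $\sum_ne^{-\Delta_n/2T}\le R$. Let $\mathcal L$ be spanned by the eigenstates with $\Delta_n\le2T\ln(R/\delta)$. The Gibbs weight outside $\mathcal L$ is then at most $\delta$. For the eigenstates in $\mathcal L$, Lemma~\ref{lem:low} gives $|F_n(\lambda_k)|\ge1/\Omega$, where
\[
\ln\Omega=\frac{\ln(R/\delta)}{6d}+c_1\le c\,\big(\ln(N/\epsilon)+NT\big).
\]

Introduce the norm
\[
\|v\|_*=\|v\|+\sum_{|k|\le X}\|F(\lambda_k)^{-1}v\| .
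\]
A unit vector of $\mathcal L$ has $\|v\|_*\le N\Omega$. By Lemma~\ref{lem:local}, applying $A$ multiplies this norm by at most $305N^2$. Applying $f(H)$ with $|f|\le1$ does not increase it, since $f(H)$ commutes with $F$. This is why no restriction on time or broadening appears in part (b). Put $\tau=\delta/(305N^3\Omega)$. Then
\begin{equation}\label{eq:star}
\tau\|v\|_*\le\delta,\qquad\tau\|f(H)Av\|_*\le\delta\qquad\text{for unit }v\in\mathcal L .
\end{equation}

Let $\mathcal K$ be spanned by the eigenstates with $|F_n(\lambda_k)|\ge\tau$ for all $k$, and let $\Pi_{\mathcal K}$ be its projector. It contains $\mathcal L$. On $\mathcal K$ we have $W\ge\tau^K$, so $\dim\mathcal K\le R\tau^{-K}\le m_*$. Every eigenstate outside $\mathcal K$ has $|F_n(\lambda_k)|^{-1}>1/\tau$ for some $k$. For any vector $v$, therefore,
\begin{equation}\label{eq:leak}
\|(1-\Pi_{\mathcal K})v\|\le\tau\sum_{|k|\le X}\|F(\lambda_k)^{-1}v\| .
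\end{equation}
By Eq.~(\ref{eq:star}), the terms of Eq.~(\ref{eq:lehmann}) with $\psi_n\in\mathcal L$ and $\psi_{n'}\notin\mathcal K$ weigh at most $\delta^2$. Those with $\psi_n\notin\mathcal L$ weigh at most $N^2\delta$. This proves (a).

Now choose
\[
m=2^K\big\lceil NR^2\tau^{-2K-2}\big\rceil .
\]
Then $\ln m\le c\ln^2N(\ln(N/\epsilon)+NT)$, which gives the stated cost. Lemma~\ref{lem:sweep} gives $\|(1-\Pi)W\|\le\tau^{K+1}$. Any $v\in\mathcal K$ equals $Wu$ with $\|u\|\le\tau^{-K}\|v\|$, so $\|(1-\Pi)v\|\le\tau\|v\|$ on $\mathcal K$. Combining this with Eq.~(\ref{eq:leak}), we get $\|(1-\Pi)v\|\le\tau\|v\|_*$ for every $v$. Hence
\begin{equation}\label{eq:kept}
\|(1-\Pi)v\|\le\delta,\qquad\|(1-\Pi)f(H)Av\|\le\delta\qquad\text{for unit }v\in\mathcal L,
\end{equation}
which proves (b).

\subsection{Finite temperature dynamics}

We first compare $\rho$ with the Gibbs state $\tilde\rho$ of $\tilde H$ on $\mathcal V$. Let $E$ be the $l$-th eigenvalue of $H$, with $l\le\dim\mathcal L$, and let $v$ be a unit vector in the span of the first $l$ eigenstates. Equation~(\ref{eq:kept}) gives
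\[
\langle\Pi v|H-E|\Pi v\rangle\le3N\delta,\qquad\|\Pi v\|^2\ge3/4 .
\]
By the min-max principle, the $l$-th eigenvalue of $\tilde H$ is at most $E+4N\delta$. The partition functions thus satisfy $\tilde Z\ge(1-\delta)e^{-4N\delta/T}Z$.

Since $\tr\tilde\rho H=\tr\tilde\rho\tilde H$, the relative entropy of $\tilde\rho$ with respect to $\rho$ is exactly $\ln(Z/\tilde Z)$. For $T\ge T_0$ this is at most $5N^5\delta/\epsilon$. Pinsker's inequality gives
\begin{equation}\label{eq:gibbs}
N^2\|\tilde\rho-\rho\|_1\le N^2\big(10N^5\delta/\epsilon\big)^{1/2}\le\epsilon^2/4 .
\end{equation}

We next compare the evolutions $U=e^{-iHt}$ and $\tilde U=e^{-i\tilde Ht}\Pi$. Let $\psi_n\in\mathcal L$, and let $v$ be either $\psi_n$ or $A\psi_n$. Duhamel's formula and Eq.~(\ref{eq:kept}) give
\[
\|(\tilde U-U)v\|\le\|(1-\Pi)Uv\|+\Big|\int_0^t\|H(1-\Pi)e^{-iHs}v\|\,ds\Big|\le\delta(1+N|t|).
\]

The two correlation functions are $C_A=\tr\rho\,O$ and $\tilde C_A=\tr\tilde\rho\,\tilde O$, with
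\[
O=(AU)^\dagger UA,\qquad\tilde O=(A\tilde U)^\dagger\tilde UA\Pi .
\]
Both operators have norm at most $N^2$. For $\psi_n\in\mathcal L$ the preceding bound implies
\[
\|A\tilde U\psi_n-AU\psi_n\|\le N\delta(1+N|t|),\qquad
\|\tilde UA\Pi\psi_n-UA\psi_n\|\le2N\delta(1+N|t|).
\]
The expectation values of $O$ and $\tilde O$ in $\psi_n$ then differ by at most $3N^2\delta(1+N|t|)$. The states outside $\mathcal L$ contribute at most $2N^2\delta$ to $\tr\rho(\tilde O-O)$. With Eq.~(\ref{eq:gibbs}) we obtain
\begin{equation}\label{eq:final}
|\tilde C_A(t)-C_A(t)|\le\frac{\epsilon^2}4+5N^2\delta(1+N|t|)\le\frac{\epsilon^2}2+\epsilon^3|t| .
\end{equation}

\subsection{Zero temperature}

For $T<T_0$ we use the parameters belonging to $T_0$. Since $NT_0<1$, this only changes the constant in $m_*$. Parts (a) and (b) remain valid, because the Gibbs weight of $\mathcal L$ increases as $T$ is lowered.

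For part (c) we need a rough lower bound on the gap. It follows from two known results.

The first is Gaussian domination \cite{dls,kls}. On an even ring, the operator $H-2bS^z_{\rm tot}+Nb^2/2$ is bounded below by $E_0$ for every real $b$. Taking $b=2/N$ in the sector $S^z_{\rm tot}=1$ shows that every state which is not a singlet has $\Delta_n\ge2/N$.

The second is Theorem~1 of Ref.~\cite{bravyi} (see also Ref.~\cite{rayudu}). A Hamiltonian
\[
-\sum_{(i,j)}\big(J^x\sigma_i^x\sigma_j^x+J^y\sigma_i^y\sigma_j^y+J^z\sigma_i^z\sigma_j^z\big)-\mu\sum_j\sigma_j^z
\]
with $J^z\ge\max(|J^x|,|J^y|)$ and $\mu\ge0$ has a gap of at least $2\mu$. Conjugating the odd sites with $\sigma^x$, we see that $H_\kappa=H-\kappa\sum_j(-1)^jS_j^z$ has a gap of at least $\kappa$.

\begin{lemma}\label{lem:gap}
The gap of $H$ is at least $N^{-3}$.
\end{lemma}

\begin{proof}
We may assume that the first excited state $\psi_1$ is a singlet, since otherwise $\Delta_1\ge2/N$. Put $\kappa=2/N^3$. The staggered magnetization has norm $N/2$ and no matrix elements between singlets. Using the span of $\psi_0$ and $\psi_1$ as a trial space, the second eigenvalue of $H_\kappa$ is at most $E_0+\Delta_1$.

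If the non-singlet part of a unit vector has norm $y$, then in that vector
\[
\langle H_\kappa-E_0\rangle\ge\frac{2y^2}N-\frac{2y+y^2}{N^2}\ge\frac{y^2}N-\frac{2y}{N^2}\ge-\frac1{N^3}.
\]
The gap of $H_\kappa$ is thus at most $\Delta_1+N^{-3}$. It is also at least $2N^{-3}$, which proves the claim.
\end{proof}

At any $T\le T_0$ the excited states therefore have total weight at most $2^Ne^{-N/\epsilon}$. Replacing $T$ by $T_0$ changes $C_A(t)$ by at most $4N^22^Ne^{-N/\epsilon}\le\epsilon^2/2$. Together with Eq.~(\ref{eq:final}), this gives the first bound in (c) at all temperatures.

Integrating that bound against $e^{-\eta t}/\pi$ shows that the error of the spectrum is at most $(\epsilon^2/\eta+\epsilon^3/\eta^2)/\pi$. This is below $\epsilon$ for $\eta\ge\epsilon$, and the proof of the Theorem is complete.

\section{Conclusions}

We have shown that the dynamical structure factor of the Heisenberg ring can be obtained from one density matrix sweep, with a proven error at every momentum and frequency. For inverse polynomial error and resolution, the number of states and operations is $\exp O(\ln^3N)$ at $T=0$. It remains of this order up to $T\sim(\ln N)/N$. The entanglement created by a local perturbation of the ground state can be described with that many states at all times. The form factor sum can be cut off after a comparable number of terms.

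The result concerns finite even rings at the isotropic point in zero field, and it relies on integrability. It does not give a rate of convergence to the infinite chain. It applies to the density matrix $W^2$, and not to the usual targeting of a few Lanczos vectors. The constants are large, and we have made no numerical test. Whether a polynomial number of states is enough remains open.

\end{document}
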